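\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Chat}{\widehat{\mathbb{C}}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Equilateral Triangulations and Random Moduli]{Equilateral Triangulations and the Moduli of Random Riemann Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

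\begin{abstract}
We show that gluing a finite triangulation of any genus into the uniform infinite planar triangulation produces a Riemann surface whose law on moduli space is absolutely continuous. If the finite piece is also random, the law is equivalent to Lebesgue measure. This answers questions of Sheffield recorded by Bishop and Rempe. The same method shows that every finitely punctured Riemann surface has an equilateral triangulation whose ends agree, up to a bounded subdivision, with any prescribed triangulations of the plane that are sufficiently wide.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

We first fix some terminology. A \emph{triangulation} is a locally finite decomposition of an oriented surface into triangular faces. Each face has three distinct vertices, but multiple edges are allowed. Making every face a unit equilateral triangle turns a triangulation $\T$ into a Riemann surface $X(\T)$, and we call $\T$ an \emph{equilateral triangulation} of that surface. Triangulations of the plane carry a root face, with a root edge and a root vertex $o$ on it. Such a $\T$ is \emph{parabolic} if $X(\T)\cong\C$. We write $\M_{g,n}$ for the moduli space of compact surfaces of genus $g$ with $n$ labelled punctures, where $n\geq1$ and $3g-3+n\geq1$.

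A compact Riemann surface has an equilateral triangulation only if it is defined over a number field \cite{VS}. In contrast, Bishop and Rempe \cite{BR} proved that every non-compact surface has one. Bishop, Lazebnik and Urba\'nski \cite{BLU} showed that on a planar domain the triangles can be made to shrink arbitrarily fast at the boundary, and used this to prescribe postcritical dynamics. They also pointed to the general problem of which geometries a triangulation, or its dessin, can have on a given surface. In both papers the triangulation is built to fit the surface, and its combinatorics are dictated by the errors that have to be corrected. This leaves open which surfaces are obtained when the combinatorics are prescribed, or are chosen at random.

The standard random model is the \emph{uniform infinite planar triangulation} (UIPT) of Angel and Schramm \cite{AS}. It is the local limit of uniformly random rooted triangulations of the sphere; with our conventions it is of type II. Gill and Rohde \cite{GR} proved that it is almost surely parabolic. Sheffield proposed to give it topology by replacing the root face with a finite triangulation of higher genus. The introduction of \cite{BR} raises the possibility that the resulting modulus has a continuous distribution, and records two questions. Do all conformal structures occur when the finite piece is random? Does an open set of them occur when it is fixed? To state the answer we use the following notion.

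\begin{definition}
A \emph{patch} of type $(g,n)$ is a finite triangulation $P$ of a compact surface of genus $g$ with $n$ labelled boundary circles, each made of three edges, one of them distinguished. Given parabolic triangulations $\T^1,\dots,\T^n$ of the plane, delete their root faces and glue the remainders to the boundary circles of $P$, matching root edges with distinguished edges. We denote the resulting point of $\M_{g,n}$ by $[P;\T^1,\dots,\T^n]$.
\end{definition}

\begin{thmx}\label{A}
Let $\T^1,\dots,\T^n$ be independent copies of the UIPT. For a patch $P$ of type $(g,n)$, let $\lambda_P$ be the law of $[P;\T^1,\dots,\T^n]$. Then:
\begin{enumerate}
\item $\lambda_P$ is absolutely continuous with respect to Lebesgue measure on $\M_{g,n}$;
\item the support of $\lambda_P$ is the closure of its interior;
\item a Borel set that is $\lambda_P$-null for every $P$ has Lebesgue measure zero.
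\end{enumerate}
\end{thmx}

Sheffield's model is the case $n=1$. By (2), an open set occurs for each fixed patch. If $P$ is random, independent of the $\T^i$, and takes every value with positive probability, then by (1) and (3) the law of the modulus is equivalent to Lebesgue measure. One can therefore condition on the modulus. Almost every punctured surface then carries a random equilateral triangulation whose ends have any given almost sure property of the UIPT.

The proof uses only a few coarse properties of the UIPT. Let $B_r$ be the set of vertices within graph distance $r$ of $o$.

\begin{definition}\label{wide}
A parabolic triangulation of the plane is \emph{wide} if:
\begin{enumerate}
\item the degrees of the vertices in $B_r$ are at most $r^{o(1)}$;
\item the effective resistance from $o$ to the complement of $B_r$ is at most $r^{o(1)}$;
\item for some $C$, every cycle of length $\ell$ surrounding the root face has at most $\ell^C$ vertices on or inside it.
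\end{enumerate}
\end{definition}

The triangular lattice is wide, and so almost surely is the UIPT (Lemma \ref{uiptwide}). If we may alter a wide triangulation locally, then every surface is reached exactly.

\begin{thmx}\label{B}
Let $X\in\M_{g,n}$, and let $\T^1,\dots,\T^n$ be parabolic triangulations of the plane, with $\T^1$ wide. Then $X=[P;\T',\T^2,\dots,\T^n]$ for some patch $P$ and some $\T'$ obtained from $\T^1$ by dividing each face into at most $C$ triangles, without dividing any edge. The constant $C$ is universal.
\end{thmx}

The inclusion of $\T^1$ in $\T'$ preserves graph distances and has boundedly dense image. Thus, within the wide class, the conformal structure of a punctured surface puts no restriction on the large-scale geometry of its equilateral triangulations. Theorem \ref{B} strengthens \cite{BR} for finitely punctured surfaces; it says nothing about other open surfaces.

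The argument also applies to the UIPT itself, uniformized by $X(\T)\cong\C$.

\begin{thmx}\label{Cthm}
Let $Z\subset\C^k$ be a Lebesgue null set. Almost surely, no distinct vertices $v_0,\dots,v_{k+1}$ of the UIPT satisfy $\big((v_j-v_0)/(v_1-v_0)\big)_{j=2}^{k+1}\in Z$. In particular, if two vertices are placed at $0$ and $1$, the others are almost surely algebraically independent over $\mathbb Q$.
\end{thmx}

For a finite triangulation of the sphere, by contrast, all cross-ratios of vertices are algebraic. Our method needs infinitely many triangles, and it does not address the exact realization problem for rational maps \cite[Question 1.2]{DKM} that is also left open in \cite{BLU}. Nor do we prove any regularity for the densities in Theorem \ref{A}.

The closest earlier work on random conformal structures that we know of is \cite{GR}, which determines the conformal type, and \cite{ARST, IM}, which show that quasiconformal maps with independent dilatations on a fine grid converge to a deterministic map. Here we need the fluctuations, at all scales at once.

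Section \ref{sketch} describes the strategy. Sections \ref{plugs}--\ref{patches} prove Theorems \ref{A}--\ref{Cthm} assuming two statements, Theorems \ref{chainthm} and \ref{uiptthm}. These are proved in Sections \ref{clusters} and \ref{uipt}, which do not depend on Sections \ref{linear}--\ref{patches}.

\section{Sketch of the Proofs}\label{sketch}

A model for the argument is the series $\sum\pm1/k$. With random signs its sum has a density (see \cite{Sch}), and with chosen signs it takes any value. Both facts hold because there are many terms of each order of magnitude.

In place of signs we use \emph{plugs}: copies of a fixed triangulated disc, which fits into a face in three positions. The UIPT contains infinitely many plugs whose positions are independent. Rotating one is a small quasiconformal deformation, and it moves the modulus by a small amount.

There are two difficulties. First, the modulus has $m$ complex coordinates and depends nonlinearly on the positions. Plugs at distance $\rho$ from the puncture move it in $m$ directions at the very different rates $\rho,\rho^2,\dots,\rho^m$, so in a general chart the nonlinear terms swamp the weak directions. In Section \ref{linear} we use the first $m$ Laurent coefficients of the deformation as a chart. In it, the plugs of a well separated \emph{cluster} contribute almost additively.

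In Section \ref{smoothing} we add continuous noise to a small part of one cluster, which makes the law absolutely continuous. By the central limit theorem, the cluster then masks a similar noise added to the next cluster. So the noise can be handed from cluster to cluster at a summable cost in total variation, and in the limit it disappears into the puncture. A deterministic version of this relay gives Theorem \ref{B}. In Section \ref{patches} we vary the patch to cover all of moduli space.

The second difficulty is that we know little about the conformal sizes of the faces, whereas a cluster must consist of plugs of nearly equal size. In Section \ref{clusters} we place the clusters along level curves of the size function. Level curves that surround the puncture contain many faces because the triangulation is wide.

\section{Rotating a Plug}\label{plugs}

We refer to \cite{AIM, LV} for quasiconformal maps and to \cite{H} for Teichm\"uller theory. We write $\D=D(0,1)$, and $\mathcal S$ for the Beurling transform, an isometry of $L^2(\C)$. We often use that a $K$-quasiconformal homeomorphism $G$ of $\C$ satisfies
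\begin{equation}\label{qs}
\frac{|G(a)-G(z)|}{|G(b)-G(z)|}\leq C_K\max(x^K,x^{1/K}),\qquad x=\frac{|a-z|}{|b-z|}.
\end{equation}

\begin{notation}
Fix a $K_0$-quasiconformal map $\theta$ of the unit equilateral triangle onto $\overline{D}(0,2)$ that sends the centre to $0$ and multiplies arclength on the boundary by a constant. Set
\[ \eta=\frac1{30K_0},\qquad \eps=\frac{\eta}{200},\qquad \omega=e^{2\pi i/3},\qquad \Omega=\{1,\omega,\omega^2\}. \]
\end{notation}

\begin{definition}
Take a triangle $abc$, double the edge $ab$, and put in the resulting digon a vertex $u$ joined to $a$ and $b$. Attach this \emph{cap} of three faces to one end of a flat cylinder of circumference $3$, made of $L\geq2$ rings of six triangles. The resulting triangulated disc is the \emph{plug}.
\end{definition}

The plug has three boundary vertices, each lying on three of its faces. Its interior vertices have degree $6$, except that $u$ has degree $2$ and $c$ has degree $4$. The next lemma fixes $L$ for the rest of the paper.

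\begin{lem}\label{pluglem}
If $L$ is large, there are $\kappa\in\C\setminus\{0\}$ and $(1+\eps/2)$-quasiconformal maps $f_t$ on $\overline{D}(0,2)$, for $|t|<4$, with the following properties.
\begin{enumerate}
\item The Beltrami coefficient $\mu^t$ of $f_t$ is supported in $\overline\D$ and is holomorphic in $t$, and $\mu^0=0$.
\item For $t\in\Omega$, the map $f_t\circ\theta$ takes the triangle onto the plug, isometrically on each edge. The three values of $t$ give the three positions of the plug.
\item Let $\psi:D(0,2)\to\C$ be conformal, $\nu=\psi_*\mu^t$ and $h=(I-\nu\mathcal S)^{-1}\nu$. Then
\[ \frac1\pi\int h=\kappa\,\psi'(0)^2\,(t+b(t)), \]
where $b$ is holomorphic, $b(0)=0$, and $|b'|\leq1/100$ on $\overline D(0,3)$.
\end{enumerate}
\end{lem}

\begin{proof}
Attach the cap to a half-infinite cylinder, with exponential coordinate $\zeta$, $|\zeta|>1$. The result is uniformized onto $\C$ by a map $\varphi$ with $\varphi(\zeta)=\zeta+\sum_{j\geq1}c_j\zeta^{-j}$, and $|c_j|\leq1$ by the area theorem. The only cone points are $u$ and $c$, with angles $2\pi/3$ and $4\pi/3$. Hence
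\[ d\zeta/\zeta=(\varphi-\varphi(u))^{-2/3}(\varphi-\varphi(c))^{-1/3}\,d\varphi. \]
Expanding at $\infty$ gives $\varphi(c)=-2\varphi(u)$ and $c_1=\varphi(u)^2/2$. Since $\varphi(u)\neq\varphi(c)$, we have $c_1\neq0$.

Rotating the cap by $\omega^k$ replaces $c_j$ by $\omega^{k(j+1)}c_j=t^{e_j}c_j$. Here $t=\omega^{2k}$, and $e_j\in\{1,2,3\}$ is congruent to $2(j+1)$ modulo $3$, so $e_1=1$. Choose $\sigma$ so that, in the coordinate $\xi=\sigma\zeta$, the boundary of the plug is $|\xi|=2$ and its vertices are the $\theta$-images of the vertices of the triangle. Then $\sigma\to0$ as $L\to\infty$. For $|t|<4$ put
\[ f_t(\xi)=\xi+\sum_{j\geq1}c_jt^{e_j}\sigma^{j+1}\xi^{-j}\qquad(|\xi|\geq1), \]
and define $f_t$ on $\D$ by replacing $\xi^{-j}$ with $\bar\xi^{\,j}$. For small $\sigma$ this is a small Lipschitz perturbation of the identity, and $\mu^t=c_1\sigma^2t+O(|\sigma|^3)$ on $\D$. This gives (1) and (2).

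For (3), let $\kappa=c_1\sigma^2$. The mean value property and Koebe's distortion theorem give
\[ \int\nu=\int_\D\mu^t\,(\psi')^2=\pi\kappa\,\psi'(0)^2\,(t+O(|\sigma|)). \]
Also $\|h-\nu\|_1=\|\nu\mathcal Sh\|_1\leq2\|\nu\|_2^2=O(|\sigma|^4|\psi'(0)|^2)$. So $b=O(|\sigma|)$ on $D(0,4)$ with an absolute constant, and Cauchy's estimate finishes the proof.
\end{proof}

\section{Chains of Clusters}\label{chains}

In this section we define the structure on which the analysis rests, and state the two results that supply it.

\begin{definition}
A \emph{family of sites} is a countable family of conformal maps $\psi_v:D(0,2)\to\C\setminus\{0\}$, $v\in V$, with disjoint images, such that each neighbourhood of $0$ contains all but finitely many of the images. We set $z_v=\psi_v(0)$ and $r_v=|\psi_v'(0)|$. A \emph{configuration} is an element $t\in D(0,4)^V$. It defines the Beltrami coefficient $\mu_t=\sum_v(\psi_v)_*\mu^{t_v}$.
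\end{definition}

\begin{definition}\label{chaindef}
An \emph{$m$-chain} is a sequence of disjoint sets $\Cl_k\subset V$, called \emph{clusters}, together with positive numbers $\rho_k,\delta_k$, such that the following hold with constants independent of $k$.
\begin{enumerate}
\item $\rho_{k+1}\asymp\rho_k\to0$, $\delta_{k+1}\asymp\delta_k$, and $\sum_k\delta_k^{\eps}<\infty$.
\item $\Cl_k$ is divided into $m$ \emph{groups} of $N_k=\lceil\delta_k^{-\eta}\rceil$ sites each. We have $|z_v|\asymp\rho_k$ for $v\in\Cl_k$, and $|z_v-z_{v'}|\asymp\rho_k$ for $v,v'$ in different groups of $\Cl_k$.
\item $\delta_k^{1+\eps}\leq r_v/\rho_k\leq\delta_k^{1-\eps}$ for $v\in\Cl_k$.
\item $|z_v-z_{v'}|\geq\delta_k^{1/5}\rho_k$ for distinct $v,v'\in\Cl_k\cup\Cl_{k+1}$.
\end{enumerate}
A \emph{transversal} of $\Cl_k$ is a set consisting of one site from each of its groups.
\end{definition}

Let $\T$ be a parabolic triangulation of the plane and $\A$ a set of non-root faces. Identify $X(\T)$ with $\Chat\setminus\{0\}$, with the centre of the root face at $\infty$. For $\Delta\in\A$ let $\theta_\Delta:\Delta\to\overline D(0,2)$ be a copy of $\theta$, chosen by a rule depending only on $\T$. Let $F$ be a quasiconformal map fixing $0$ and $\infty$ that has the dilatation of $\theta_\Delta$ on each $\Delta\in\A$, and dilatation zero elsewhere. The maps
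\begin{equation}\label{sites}
\psi_\Delta=F\circ\theta_\Delta^{-1},\qquad\Delta\in\A,
\end{equation}
form a family of sites. For $t\in\Omega^\A$, let $\T_t$ be obtained from $\T$ by putting a plug in position $t_\Delta$ into each $\Delta\in\A$. By Lemma \ref{pluglem}(2), the surface $\Chat\setminus\{0\}$ with the conformal structure $\mu_t$ is $X(\T_t)$.

\begin{thm}\label{chainthm}
There is an absolute constant $p_*>0$ with the following property. Let $\T$ be wide, and let $\A$ be a random set of non-root faces. Suppose that, given the status of all other faces, each non-root face belongs to $\A$ with probability in $[p_0,p_*]$, where $p_0>0$. Then almost surely the sites \eqref{sites} contain an $m$-chain for every $m$.
\end{thm}

\begin{thm}\label{uiptthm}
The UIPT has the law of $\T_t$ for a random triple $(\T,\A,t)$ with these properties. Almost surely $\T$ is wide. Given $\T$, the set $\A$ satisfies the hypothesis of Theorem \ref{chainthm}. Given $(\T,\A)$, the $t_\Delta$ are independent and uniform in $\Omega$.
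\end{thm}

\section{Linearizing the Modulus}\label{linear}

We first express a deformation near a marked point as a function of its Laurent series, in the manner of Schiffer's variation. Let $\B$ be the Banach space of bounded holomorphic functions on $\{|w|>1\}$, and let $\B_0$ be its ball of radius $1/100$.

\begin{definition}
A holomorphic map $\Psi:\B_0\to\C^m$ is \emph{$A$-nondegenerate} if $|\Psi|\leq A$ and the vectors $D\Psi(0)[w^{-j}]$, $0\leq j<m$, have determinant of modulus at least $1/A$.
\end{definition}

Let $Y$ be a compact surface of genus $g$ with marked points. Realize its Teichm\"uller space, of dimension $m\geq1$, as a bounded domain in $\C^m$. Let $p$ be one of the marked points. Let $w$ be a coordinate with $w(p)=0$, mapping a neighbourhood of $p$ with no other marked points onto $D(0,4)$. Fix a smooth $\phi:\C\to[0,1]$ that vanishes for $|w|\leq2$, equals $1$ for $|w|\geq3$, and has $|\nabla\phi|\leq2$. For $u\in\B_0$ the map $F_u=w+\phi u$ is quasiconformal, with Beltrami coefficient supported in $\{2\leq|w|\leq3\}$. Let $\Psi_Y(u)$ be the point of Teichm\"uller space given by this coefficient on $Y$. The map $\Psi_Y$ is holomorphic.

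\begin{lem}\label{schiffer}
\begin{enumerate}
\item Let $H$ be a quasiconformal homeomorphism of $\C$ with $H(0)=0$ and $H=w+u$ on $\{|w|>1\}$, where $u\in\B_0$. Then the Beltrami coefficient of $H$, placed on $Y$, gives the point $\Psi_Y(u)$.
\item If $g$ further marked points in general position are added to $Y$ before $w$ is chosen, then $\Psi_Y$ is $A$-nondegenerate for some $A$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $F_u^{-1}\circ H$ fixes $0$ and is the identity for $|w|\geq3$. It therefore extends to a map of $Y$ isotopic to the identity relative to the marked points. This proves (1).

For (2), let $E$ be the divisor of all marked points, so that $m=3g-3+\deg E$. The cotangent space is $H^0(2K_Y+E)$. By Stokes' theorem, $q(w)\,dw^2$ pairs with $D\Psi_Y(0)[w^{-j}]$ to give
\[ \int q\,\bar\partial(\phi w^{-j})=\pi\operatorname{Res}_0(qw^{-j}). \]
So we need $H^0(2K_Y+E-mp)=0$. This divisor has degree $g-1$. Without the $g$ new points it has degree $-1$, hence $h^1=g$. Each general point lowers $h^1$ by one, and we end with $h^0=h^1=0$.
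\end{proof}

\begin{notation}\label{setting}
Until the end of Section \ref{smoothing} we fix a family of sites with an $m$-chain, a number $A$, a configuration $t^0\in\Omega^V$, and a homeomorphism $G_{t^0}$ of $\C$ with dilatation $\mu_{t^0}$ that fixes $0$. Let $r>0$ be small in terms of $A$ and $m$. Let $V_0$ be the finite set of sites not contained in $\{|G_{t^0}|<r\}$. A configuration is \emph{admissible} if it agrees with $t^0$ on $V_0$. For admissible $t$, let $G_t$ have dilatation $\mu_t$, with $G_t(0)=0$ and $G_t/G_{t^0}\to1$ at $\infty$. Put
\[ u_t=G_t\circ G_{t^0}^{-1}-w\in\B. \]
The area theorem gives $\|u_t\|=O(r)$, and $u_t$ is continuous in $t$ for the product topology. Constants $c,C$ and the meaning of ``$k$ large'' may depend on the data just fixed. They do not depend on $k$, on $t$, or on the choice of an $A$-nondegenerate $\Psi$.
\end{notation}

\begin{lem}\label{linlem}
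Let $\Psi$ be $A$-nondegenerate and $k$ large. Write
\[ E=\Cl_k\cup\Cl_{k+1},\qquad \delta=\delta_k,\qquad \underline c=\delta^{2+5\eps},\qquad \overline c=\delta^{2-5\eps}. \]
Fix admissible values $t_v$ for $v\notin E$. Then there is an injective holomorphic map $\chi$ on the unit ball of $\C^m$ such that, for all $(t_v)\in D(0,4)^E$,
\begin{equation}\label{lineq}
\Psi(u_t)=\chi\Big(\sum_{v\in E}a_v(t_v)e_v+R(t)\Big).
\end{equation}
Here:
\begin{enumerate}
\item $a_v(x)=c_v(x+b_v(x))$, with $\underline c\leq|c_v|\leq\overline c$ and $b_v$ as in Lemma \ref{pluglem}(3);
\item $e_v\in\C^m$, $|e_v|\leq C$, and the vectors of any transversal of $\Cl_k$ or $\Cl_{k+1}$ have determinant of modulus at least $c$;
\item $R$ is holomorphic and $|R|\leq\delta^{5/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $G_*$ and $u_*$ correspond to the values $t_v=0$ on $E$. Put $N=N_k$ and $\rho=|G_*(\rho_k)|$. Then $\rho\to0$ uniformly as $k\to\infty$. For $v\in E$ the map $\tilde\psi_v=\rho^{-1}G_*\circ\psi_v$ is conformal; let $y_v=\tilde\psi_v(0)$. Apply \eqref{qs} with $K=1+\eps/2$. It shows that $|y_v|\asymp1$, that different groups of one cluster remain at distance $\asymp1$, and that
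\begin{equation}\label{rescaled}
\delta^{1+2\eps}\leq|\tilde\psi_v'(0)|\leq\overline r:=\delta^{1-2\eps},\qquad |y_v-y_{v'}|\geq\delta^{1/4}\quad(v\neq v').
\end{equation}

Let $\nu_v=(\tilde\psi_v)_*\mu^{t_v}$ and $\nu=\sum_E\nu_v$. Put $h_v=(I-\nu_v\mathcal S)^{-1}\nu_v$ and $h=(I-\nu\mathcal S)^{-1}\nu$. The support of $\nu$ has area $O(N\overline r^2)$, and $\|h_v\|_1=O(\overline r^2)$. We have
\[ (I-\nu\mathcal S)\Big(h-\sum_vh_v\Big)=\sum_{v\neq v'}\nu_v\,\mathcal Sh_{v'}, \]
and by \eqref{rescaled} the right side is pointwise $O(N\overline r^2\delta^{-1/2})$. The Cauchy--Schwarz inequality now gives
\begin{equation}\label{additive}
\|h\|_1=O(N\overline r^2),\qquad \Big\|h-\sum_vh_v\Big\|_1=O(N^2\overline r^4\delta^{-1/2}).
\end{equation}

The map $x\mapsto\rho^{-1}G_t\circ G_*^{-1}(\rho x)$ has dilatation $\nu$, fixes $0$, and is asymptotic to $x$ at $\infty$. So it equals $x+\frac1\pi\int h(y)\big(\frac1{x-y}+\frac1y\big)$, and therefore
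\[ u_t-u_*=\sum_{j\geq0}\beta_j\rho^{j+1}(w+u_*)^{-j},\qquad\beta_j=\frac1\pi\int h(y)y^{j-1}. \]
Write this sum as $f+f'$, where $f$ consists of the terms with $j<m$. Then $\|f\|=O(\|h\|_1)$ and $\|f'\|=O(\rho^{m+1}\|h\|_1)$.

Define $\chi_0(x)=\Psi\big(u_*+\sum_{j<m}x_j(w+u_*)^{-j}\big)$. By Cauchy's estimates, $D\chi_0(0)$ is within $O(r)$ of the matrix in the definition of nondegeneracy. So $\chi_0$ is injective on a ball of fixed radius, and covers a ball of fixed radius about $\Psi(u_*)$. Thus $\Theta=\chi_0^{-1}\circ\Psi(u_*+\cdot)$ is bounded and holomorphic on a fixed ball in $\B$. By construction, $\Theta(f)=(\beta_j\rho^{j+1})_{j<m}$ exactly. Moreover
\[ \Theta(f+f')=\Theta(f)+D\Theta(0)f'+O\big(\|f'\|(\|f\|+\|f'\|)\big). \]
Let $\chi(x)=\chi_0\big((\rho^{j+1}x_j)_{j<m}\big)$. Dividing the $j$th coordinate above by $\rho^{j+1}\geq\rho^m$, we find
\[ \chi^{-1}(\Psi(u_t))=\frac1\pi\int h(y)e(y)+O(\|h\|_1^2), \]
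where $e(y)=(y^{-1},1,\dots,y^{m-2})+O(\rho)$. The function $e$ is holomorphic on a fixed annulus containing the $y_v$ well inside, and does not depend on $(t_v)_{v\in E}$.

Set $e_v=e(y_v)$ and $a_v=\frac1\pi\int h_v$. Then (1) follows from Lemma \ref{pluglem}(3) and \eqref{rescaled}, and (2) from Vandermonde's formula. By \eqref{additive}, the remainder is $O(N^2\overline r^4\delta^{-1/2}+N\overline r^3)$. Since $\eta\leq1/30$, this gives (3).
\end{proof}

We record a consequence. Let $J$ be a transversal of $\Cl_k$ or $\Cl_{k+1}$, with $|t_v|\leq1$ on $J$. Replace $t_v$ by $t_v+\zeta_v$ for $v\in J$, keeping everything else fixed. By (1) and (2), the sum in \eqref{lineq} is an injective function $\Lambda(\zeta)$ on $D(0,2)^J$, whose inverse is $C/\underline c$-Lipschitz. By (3) and Cauchy's estimates,
\begin{equation}\label{transv}
\|\Lambda^{-1}\circ(\Lambda+R)-\mathrm{id}\|_{C^1}\leq C\delta^{1/2-5\eps}\quad\text{on }D(0,3/2)^J.
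\end{equation}
In particular $\Psi(u_t)$ is an injective holomorphic function of $\zeta$ on this polydisc.

\section{Smoothing and Steering}\label{smoothing}

This section contains the main step. We keep Notation \ref{setting}. Let $\lambda(\Psi)$ be the law of $\Psi(u_t)$ when $t$ is admissible and the $t_v$, $v\notin V_0$, are independent and uniform in $\Omega$. Its support is
\[ \mathcal R(\Psi)=\{\Psi(u_t):t\in\Omega^V\text{ admissible}\}. \]
Let $t^k$ be the configuration that vanishes on $\Cl_k\cup\Cl_{k+1}\cup\cdots$ and equals $t^0$ elsewhere. Note that $t^k\to t^0$.

\begin{thm}\label{core}
There is $k_0$ such that the following hold whenever $\Psi$ and $\Psi_1,\Psi_2,\dots$ are $A$-nondegenerate and $\Psi_j\to\Psi$ pointwise.
\begin{enumerate}
\item $\lambda(\Psi)$ is absolutely continuous.
\item $\lambda(\Psi_j)\to\lambda(\Psi)$ in total variation.
\item For $k\geq k_0$, the point $\Psi(u_{t^k})$ is interior to $\mathcal R(\Psi)$, and lies in $\mathcal R(\Psi_j)$ for all large $j$.
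\end{enumerate}
\end{thm}

Let $\Cl_k'\subset\Cl_k$ be a union of $M_k=\lceil N_k^{4/5}\rceil$ disjoint transversals. Let $\zeta_v$ be independent random variables, independent of $t$, whose common density is the square of a smooth radial function supported in $\D$. To \emph{add noise} at $v$ is to replace $t_v$ by $t_v+\zeta_v$. Let $\lambda_k(\Psi)$ be the law of $\Psi(u_t)$ with noise added on $\Cl_k'$.

\begin{lem}\label{relay}
For large $k$ we have $\|\lambda_k(\Psi)-\lambda_{k+1}(\Psi)\|_{TV}\leq C\delta_k^{\eps}$.
\end{lem}

\begin{proof}
We compare $\lambda_k(\Psi)$ with the law that has noise on both $\Cl_k'$ and $\Cl_{k+1}'$. The comparison for $\lambda_{k+1}(\Psi)$ is the same with the two clusters exchanged.

Write $N=N_k$ and $M=M_k$. Condition on all $t_v$ with $v\notin\Cl_k\setminus\Cl_k'$, and use the chart $\chi$ of Lemma \ref{linlem}. Apply \eqref{transv} to a transversal in $\Cl_k'$, conditionally on all other variables. As the noise has a smooth density, deleting $R$ changes each of the two laws by $O(\delta^{1/2-5\eps})$. So it remains to compare the laws of $U+W$ and $U+W+W'$, where
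\[ U=\sum_{v\in E}a_v(t_v)e_v,\qquad W=\sum_{v\in\Cl_k'}\big(a_v(t_v+\zeta_v)-a_v(t_v)\big)e_v, \]
and $W'$ is the same sum as $W$ taken over $\Cl_{k+1}'$. Under our conditioning these three vectors in $\mathbb R^{2m}$ are independent.

We first bound the derivatives of the density of $W$ by averaging scores, as in \cite{St}. Write $W=W_1+\dots+W_M$, with one term for each transversal. By Lemma \ref{linlem}(1) and (2), the density $g_i$ of $W_i$ is the square of a smooth function, and $\int|\nabla g_i|^2/g_i\leq C\underline c^{-2}$. For a sum $W_*$ of $M_*$ of these terms and a smooth bounded $\phi$, integration by parts gives
\[ \E\,\nabla\phi(W_*)=-\E\Big[\phi(W_*)\frac1{M_*}\sum_i\nabla\log g_i(W_i)\Big]. \]
The terms of the last sum are independent and centred. So the density of $W_*$ has gradient of $L^1$ norm at most $C/(\sqrt{M_*}\,\underline c)$. Splitting $W$ into three nearly equal such sums shows that its density $g$ satisfies
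\[ \|\nabla^3g\|_1\leq C(\sqrt M\,\underline c)^{-3}. \]

Next we use Lindeberg's replacement method. One at a time, replace each random term of $U$ by a Gaussian vector with the same mean and covariance, and call the result $\tilde U$. Taylor's formula for translates of $g$ in $L^1$ shows that the laws of $U+W$ and $\tilde U+W$ differ by at most
\[ CN\overline c^{\,3}(\sqrt M\,\underline c)^{-3}\leq CN^{-1/5}\delta^{-30\eps}\leq C\delta^{10\eps}. \]
The same bound holds after adding $W'$ to both.

Finally, $\Cl_k\setminus\Cl_k'$ contains at least $N/2$ disjoint transversals. So the covariance of $\tilde U$ is at least $cN\underline c^2$ times the identity. The terms of $W'$ are centred, by the mean value property, so $\E|W'|\leq C\sqrt M\,\overline c$. Adding $W'$ therefore changes the law of $\tilde U$ by at most
\[ C\sqrt{M/N}\;\overline c/\underline c\leq CN^{-1/10}\delta^{-10\eps}\leq C\delta^{10\eps}.\qedhere \]
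\end{proof}

Say that an admissible configuration is \emph{at stage $k$} if $|t_v|\leq1/10$ on $\Cl_k$, if $t_v=0$ on all later clusters, and if $t_v\in\Omega$ at every other site.

\begin{lem}\label{steer}
If $k$ is large and $t$ is at stage $k$, then $\Psi(u_t)\in\mathcal R(\Psi)$.
\end{lem}

\begin{proof}
It suffices to find $t'$ at stage $k+1$ that agrees with $t$ outside $\Cl_k\cup\Cl_{k+1}$ and has $\Psi(u_{t'})=\Psi(u_t)$. Indeed, iterating this step gives configurations that converge to an element of $\Omega^V$.

Use Lemma \ref{linlem}, and write $N=N_k$. For $v\in\Cl_k$, the point $a_v(t_v)$ lies in the convex hull of $a_v(\Omega)$. Choose independent random $t_v'\in\Omega$ with $\E\,a_v(t_v')=a_v(t_v)$. By computing the second moment, we see that some outcome satisfies
\[ \Big|\sum_{v\in\Cl_k}\big(a_v(t_v')-a_v(t_v)\big)e_v\Big|\leq C\sqrt N\,\overline c. \]
Fix this outcome. We must now solve
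\[ \sum_{v\in\Cl_{k+1}}a_v(t_v')e_v+R(t')=y \]
for a given $y$ with $|y|\leq C\sqrt N\,\overline c$.

Divide $\Cl_{k+1}$ into $N_{k+1}$ transversals. For $|x|\leq cN\underline c$, there are values $|t_v'(x)|\leq1/10$, continuous in $x$, for which each transversal contributes $x/N_{k+1}$ to the sum. The equation becomes $x=y-R(t'(x))$. Since $\sqrt N\,\overline c+\delta^{5/2}=o(N\underline c)$, Brouwer's theorem gives a solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{core}]
Condition on everything except the noise on one transversal of $\Cl_k'$. By \eqref{transv}, the conditional law under $\lambda_k(\Psi)$ is the image of a smooth density under an injective holomorphic map. So $\lambda_k(\Psi)$ is absolutely continuous. By continuity of $u_t$, these measures converge weakly to $\lambda(\Psi)$. Lemma \ref{relay} then gives
\begin{equation}\label{tail}
\|\lambda(\Psi)-\lambda_k(\Psi)\|_{TV}\leq C\sum_{i\geq k}\delta_i^\eps\longrightarrow0,
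\end{equation}
which proves (1).

The injective maps just used, taken for $\Psi_j$, converge locally uniformly to those for $\Psi$ by Montel's theorem. So for fixed $k$ the conditional laws converge in total variation. By dominated convergence, $\lambda_k(\Psi_j)\to\lambda_k(\Psi)$ in total variation. As \eqref{tail} is uniform in $\Psi$, we obtain (2).

For (3), vary $t^k$ within $|t_v|<1/10$ on one transversal of $\Cl_k$. These configurations are at stage $k$. By \eqref{transv} their $\Psi$-values fill a neighbourhood of $\Psi(u_{t^k})$. By Hurwitz's theorem their $\Psi_j$-values include this point for large $j$. Now apply Lemma \ref{steer}.
\end{proof}

\section{Varying the Patch}\label{patches}

We now prove the main theorems, assuming Theorems \ref{chainthm} and \ref{uiptthm}. We start with the statements about a fixed patch.

\begin{proof}[Proof of Theorem \ref{A}(1), (2) and Theorem \ref{Cthm}]
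Write $\T^1=\T_t$ as in Theorem \ref{uiptthm}. Condition on $(\T,\A)$ and on $\T^2,\dots,\T^n$. Almost surely the sites contain $m$-chains for all $m$.

Fix $t^0\in\Omega^\A$, and let $Y$ be the corresponding compact surface, marked at its punctures. Add $g$ marked points as in Lemma \ref{schiffer}(2). The map $G_{t^0}$ is a conformal coordinate on $Y$ near the first puncture. After multiplying it by a large constant we may take it as $w$. By Lemma \ref{schiffer}(1), for admissible $t\in\Omega^\A$,
\begin{equation}\label{modulus}
[P;\T_t,\T^2,\dots,\T^n]=\pi(\Psi_Y(u_t)),
\end{equation}
where $\pi$ forgets the added points and the marking. The map $\pi$ is open, and preimages of null sets under it are null.

By Theorem \ref{core}(1), the modulus has an absolutely continuous law on the set of admissible $t$. This set is a neighbourhood of $t^0$, and finitely many such sets cover the compact space $\Omega^\A$. This proves (1).

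Almost surely, the support of the conditional law is contained in that of $\lambda_P$. By Theorem \ref{core}(3), the modulus at any $t^0$ is the limit of the interior points $\pi(\Psi_Y(u_{t^k}))$ of this support. This proves (2).

For Theorem \ref{Cthm}, let $Y=X(\T_{t^0})\cup\{\infty\}$, marked at $\infty$ and at $k+2$ vertices. Admissible changes of $t$ alter only plugs away from these vertices. So the modulus of this tuple has an absolutely continuous law on a cylinder set containing $t^0$. There are only countably many pairs of a cylinder set and a tuple, and the first assertion follows. Applying it to the zero sets of non-zero rational polynomials gives the second.
\end{proof}

To move around moduli space we use a continuous family of limits of patches. Fix $X\in\M_{g,n}$ together with a marking. Fix also parabolic $\T,\T^2,\dots,\T^n$ and a set $\A$ of non-root faces of $\T$. A bordered surface whose boundary circles are parametrized by a triangle can be glued in like a patch. For any configuration $t$, we give the first end the conformal structure $\mu_t$.

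\begin{lem}\label{family}
There are a ball $S\subset\C^{3g-3+n}$ and bordered surfaces $Q_s$, $s\in S$, given by Beltrami coefficients on one fixed surface that are holomorphic in $s$, with the following properties.
\begin{enumerate}
\item Let $\tau(s,t)$ be the point of Teichm\"uller space obtained by gluing in $Q_s$. For each configuration $t$, the map $\tau(\cdot,t)$ is biholomorphic onto a neighbourhood of $X$.
\item For each $s$ there are patches $P_j$ and uniformly quasiconformal maps $Q_s\to P_j$ that respect the boundary parametrizations and whose dilatations tend to $0$ in measure.
\end{enumerate}
\end{lem}

\begin{proof}
Fill in the punctures $p_i$ of $X$, and choose a flat structure with no singularity at any $p_i$. For $g\geq1$ use an abelian differential with simple zeros. For $g=0$ use a quadratic differential with four simple poles and no zeros. The periods, relative to the singularities and the $p_i$, are local coordinates $s$ on the space of such structures (see \cite{Z}). The underlying marked surface $X_s$ depends on $s$ by a holomorphic submersion. Let $S$ be a small ball in an affine slice on which this submersion is biholomorphic.

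Triangulate by straight segments the complement of small polygons around the $p_i$. The edge vectors are affine functions of $s$. This gives piecewise affine maps $X\to X_s$ that are translations on the polygons and have Beltrami coefficients holomorphic in $s$.

Next tile the cylinder $(\mathbb R/3\Z)\times[0,2)$ by rows of squares of sides $1,1/2,1/4,\dots$. Cut each square into three triangles by joining the midpoint of its top side to its bottom corners. Let $\nu_\infty$ be the dilatation of the piecewise affine map that makes all these triangles equilateral. For a finite version, keep the first $j$ rows and fill the rest with two rows of squares of side $2^{-j}$, each cut by a diagonal. This triangulation has $3$ bottom edges and $3\cdot2^j$ top edges. Its dilatations $\nu_j$ are bounded away from $1$ and converge to $\nu_\infty$ almost everywhere.

Remove from $X_s$, at each $p_i$, an equilateral triangle with a horizontal side of length $2^{-a}$ and a vertex at $p_i$. To each hole glue the top of a cylinder with structure $\nu_\infty$, proportionally to arclength. This is $Q_s$.

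To prove (1), perform the same surgery on the flat plane and glue in the end. Uniformize the result with the puncture at $0$. By the area theorem, the uniformizing map is $z+u(z)$ with $u=O(2^{-a})$ outside any fixed disc about $0$. Cutting off $u$ as in Section \ref{linear} shows that $\tau(s,t)$ is within $O(2^{-a})$ of $X_s$, uniformly in $s$ and $t$. So (1) holds for a large integer $a$, after shrinking $S$.

To prove (2), approximate $s$ by period vectors $s_j$ with entries in $2^{-j+1}\Z[\omega]$, not necessarily in the slice. For large $j$ the lattice $2^{-j}\Z[\omega]$ induces an equilateral triangulation of $X_{s_j}$. Each removed triangle is a union of its faces and has $3\cdot2^{j-a}$ boundary edges. Attach to each hole the finite cylinder with that many top edges. This gives $P_j$, and the piecewise affine maps above have the stated properties.
\end{proof}

Suppose now that the sites contain $m$-chains for all $m$. Fix $t^0\in\Omega^\A$ and $s_0\in S$ with $\tau(s_0,t^0)=X$. Choose added marked points and a coordinate $w=G_{t^0}$ on this surface as before, with $\{|w|<4\}$ inside the first end. Transport them by the maps of Lemma \ref{family}. We obtain maps $\Psi_s$ for the surfaces $Q_s$, and maps $\Psi_{s,j}$ for the patches approximating $Q_s$.

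Bounded convergence of dilatations in measure implies convergence in Teichm\"uller space. So $\Psi_{s,j}\to\Psi_s$ as $j\to\infty$, and $\Psi_s\to\Psi_{s_0}$ as $s\to s_0$, both pointwise. Hence there are $A$ and a ball $S'\subset S$ about $s_0$ such that, for $s\in S'$, the map $\Psi_s$ and all but finitely many $\Psi_{s,j}$ are $A$-nondegenerate. We apply Theorem \ref{core} with this $A$. By Hurwitz's theorem,
\begin{equation}\label{hit}
X\in\tau(S',t)\quad\text{for all $t$ close enough to $t^0$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{B}]
Take $\T=\T^1$. Applying Theorem \ref{chainthm} to independently chosen faces, we find a set $\A$ whose sites contain $m$-chains for all $m$. By \eqref{hit}, there are $k\geq k_0$ and $s\in S'$ with $\tau(s,t^k)=X$. By Theorem \ref{core}(3), there are $j$ and $t\in\Omega^\A$ with $\Psi_{s,j}(u_t)=\Psi_s(u_{t^k})$. Then \eqref{modulus} gives $[P_j;\T_t,\T^2,\dots,\T^n]=X$. A plug has $6L+3$ faces, and $L$ is an absolute constant.
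\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(3)]
Let $Z$ be $\lambda_P$-null for all $P$. There are countably many patches. So we can fix a value of $(\T,\A,\T^2,\dots,\T^n)$ for which the chains exist and $Z$ has conditional probability zero for every patch.

Let $X\in\M_{g,n}$, and use the construction above. Each $\lambda(\Psi_{s,j})$ gives measure zero to $\pi^{-1}(Z)$, since admissibility is an event of positive probability. By Theorem \ref{core}(2), so does $\lambda(\Psi_s)$ for every $s\in S'$. By Fubini's theorem, for almost every admissible $t$, the set of $s\in S'$ for which $\tau(s,t)$ lies over $Z$ is null. Choose such a $t$ that also satisfies \eqref{hit}. As $\tau(\cdot,t)$ is biholomorphic, $Z$ is null in a neighbourhood of $X$.
\end{proof}

\section{Finding Clusters}\label{clusters}

In this section we prove Theorem \ref{chainthm}. Let $\T$ be wide, with $X(\T)=\Chat\setminus\{0\}$ as in Section \ref{chains}.

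For a non-root face $\Delta$, let $z_\Delta$ be its centre. Let its \emph{size} $s_\Delta$ be the modulus of the derivative, at the centre, of the conformal map from the unit triangle onto $\Delta$ that preserves vertices. A \emph{dual edge} is the segment, in the equilateral metric, that joins the centres of two faces across a common edge. Dual edges cut the surface into \emph{dual cells}, one for each vertex.

\begin{lem}\label{koebe}
The following hold, with absolute constants, for all faces near $0$.
\begin{enumerate}
\item $\dist(z_\Delta,\partial\Delta)\asymp s_\Delta$. In particular $s_\Delta\leq C|z_\Delta|$.
\item If $\Delta,\Delta'$ share an edge, then $s_\Delta\asymp s_{\Delta'}$, and the dual edge has diameter at most $Cs_\Delta$.
\item If $v$ is a vertex of $\Delta$ of degree $d$, its dual cell has diameter at most $Cd^5s_\Delta$.
\item For any two faces, $\int_{\Delta'\setminus D(z_\Delta,s_\Delta)}|z-z_\Delta|^{-2}\leq C$.
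\end{enumerate}
\end{lem}

\begin{proof}
Koebe's theorems, applied to a triangle and to a rhombus, give (1) and (2).

Let $U_v$ be the open ball of radius $\sqrt3/2$ about $v$ in the equilateral metric. A power map with exponent $6/d$ identifies it with $\D$. The dual cell then lies in $|\xi|\leq(2/3)^{6/d}\leq1-c/d$, and the centres of the faces at $v$ lie on the boundary of that disc. The derivative of $\xi$ with respect to the equilateral metric is $\asymp1/d$ at those centres. On this disc the derivative of a univalent function varies by a factor of at most $Cd^4$, which gives (3). We also see that $\dist(z_\Delta,\partial U_v)\asymp s_\Delta$ for the faces $\Delta$ at $v$.

For (4), cut $\Delta'$ into its intersections with three dual cells. The piece at $v$ lies in a sector of angle $2\pi/d$ of the disc $|\xi|\leq1-c/d$. So it has bounded hyperbolic area in $U_v$. Either $z_\Delta\notin U_v$, or $\Delta$ is a face at $v$. In both cases $\dist(z,\partial U_v)\leq C|z-z_\Delta|$ for $z\in U_v\setminus D(z_\Delta,s_\Delta)$. Hence $|z-z_\Delta|^{-1}$ is at most a constant times the hyperbolic density of $U_v$.
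\end{proof}

\begin{lem}\label{levels}
For each $m$ there are $\rho_k,\delta_k$ satisfying Definition \ref{chaindef}(1), and sets $\mathcal F_k$ of faces, with the following properties.
\begin{enumerate}
\item $\mathcal F_k$ consists of $m$ groups of $\lceil\delta_k^{-2\eta}\rceil$ faces, all with $|z_\Delta|\asymp\rho_k$ and $s_\Delta\asymp\delta_k\rho_k$.
\item Distinct centres in $\mathcal F_k$ are at least $\frac12\delta_k^{3\eta}\rho_k$ apart. Centres in different groups are at distance $\asymp\rho_k$.
\item Each $\mathcal F_k$ meets a bounded number of the others.
\end{enumerate}
\end{lem}

\begin{proof}
Define a function on $X(\T)$ as follows. At the centre of a face $\Delta$ it equals $\log_2(1/s_\Delta)$, or $0$ for the root face. At a vertex it is the mean of its values at the adjacent centres. It is affine on each triangle spanned by a vertex and a dual edge of its cell. Let $\Xi$ be a smooth function within $1$ of this one, such that all integers are regular values and $\Xi(\infty)\notin\Z$.

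By Lemma \ref{koebe}(2), $\Xi=\log_2(1/s_\Delta)+O(1)$ on the dual edges at $z_\Delta$. For the same reason, for each $z$ in the dual cell of $v$,
\begin{equation}\label{nearface}
\Xi(z)=\log_2(1/s_\Delta)+O(1)\quad\text{for some face $\Delta$ at $v$.}
\end{equation}
By Lemma \ref{koebe}(1), $\Xi\to+\infty$ at $0$. So $\Xi^{-1}(\Z)$ is a locally finite union of disjoint Jordan curves. Those that separate $0$ from $\infty$ form a nested sequence $\gamma_1,\gamma_2,\dots$, and $R_l=\max_{\gamma_l}|z|$ decreases to $0$.

Remove from the annulus between $\gamma_l$ and $\gamma_{l+1}$ the discs bounded by the other level curves. What remains is connected, so on it $j_l<\Xi<j_l+1$ for an integer $j_l$. Clearly $|j_{l+1}-j_l|\leq1$.

Let $\rho\in[R_{l+1},R_l]$ and $\delta=2^{-j_l}/\rho$. Follow a path in the closure of this region from $\gamma_{l+1}$ towards the outermost point of $\gamma_l$. Stop it at the first point $z_0$ with $|z_0|=\rho$. Let $W$ be the union of this path and $\gamma_{l+1}$. Then $W$ is a continuum in $\overline D(0,\rho)$ that separates $0$ from $\infty$, and $j_l\leq\Xi\leq j_l+1$ on $W$.

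Let $\Gamma$ be the graph formed by the edges whose dual edges meet $W$, and let $\ell$ be its number of edges. The faces along these edges have size $\asymp\delta\rho$ and centres within $C\delta\rho$ of $W$. Comparing areas gives $\ell\leq C(1+1/\delta)^2$. The graph $\Gamma$ is connected, and its vertices are those whose dual cells meet $W$. Every dual path from the root face to infinity meets $W$, so $\Gamma$ contains a cycle surrounding the root face. By Definition \ref{wide}(3), both $\Gamma$ and the inside of this cycle lie in $B_r$ with $r\leq2\ell^C$.

As $l\to\infty$ the graph $\Gamma$ leaves every finite set. So $\ell\to\infty$ and $\delta\to0$, uniformly in $\rho$, and $r\leq\delta^{-C}$. By Definition \ref{wide}(1), the largest degree $d$ in $B_r$ satisfies
\begin{equation}\label{degree}
d\leq\delta^{-o(1)}.
\end{equation}

We claim that also
\begin{equation}\label{depth}
\log(1/\rho)\leq\delta^{-o(1)}.
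\end{equation}
Fix a small $r_1>0$. Put $H=\log(r_1/2\rho)$ and $u(z)=\min(H,\log^+(r_1/|z|))$. Along a dual edge at $z_\Delta$, the function $u$ changes by $O(s_\Delta/|z_\Delta|)$. It does not change unless $c\rho\leq|z_\Delta|\leq Cr_1$. By Lemma \ref{koebe}(1) and comparison with $\int|z|^{-2}$, the sum of the squares of these changes is $O(H)$.

For each vertex $v$ on or inside the cycle, choose a face $\Delta$ at $v$ and put $f(v)=u(z_\Delta)$. For $v$ on the cycle, choose $\Delta$ along the cycle, so that $f(v)=H$. Put $f=H$ outside. The faces chosen at the two ends of an edge are joined by a dual path of length at most $2d$ that goes around those two vertices. Each dual edge is used by $O(d)$ of these paths. So $f$ has Dirichlet energy $O(d^2H)$. Since $f(o)=0$, the resistance from $o$ to the complement of $B_r$ is at least $cH/d^2$. Now Definition \ref{wide}(2) and \eqref{degree} give \eqref{depth}.

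On $W$ the quantity $|z-z_0|/\rho$ takes every value in $[0,1]$. For each $i=1,\dots,m$, choose $\lceil\delta^{-2\eta}\rceil$ points of $W$ at which its values lie in $[\frac{2i-1}{4m},\frac{2i}{4m}]$ and are $\delta^{3\eta}$ apart. By \eqref{nearface}, \eqref{degree} and Lemma \ref{koebe}(3), each of these points is within $\delta^{1-o(1)}\rho$ of the centre of a face of size $\asymp\delta\rho$. For large $l$ these faces satisfy (1) and (2).

Finally, let $\rho$ decrease through the successive intervals $[R_{l+1},R_l]$, and record the integer pairs $(i,j)=(\lfloor\log_2(1/\rho)\rfloor,j_l)$. Consecutive pairs differ by at most one in each coordinate, and $i\to\infty$. Erase loops, so that no pair is repeated. For the $k$th remaining pair, keep one choice of $\rho$, $\delta$ and faces. Since $\delta\asymp2^{i-j}$, \eqref{depth} shows that $(j-i)/\log i\to\infty$. Hence $\sum\delta_k^\eps<\infty$. Property (3) holds because $|z_\Delta|$ and $s_\Delta$ determine $(i,j)$ up to a bounded error.
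\end{proof}

\begin{proof}[Proof of Theorem \ref{chainthm}]
The set $\A$ stochastically dominates independent selection with probability $p_0$, and is dominated by independent selection with probability $p_*$. By Chernoff's bound and the Borel--Cantelli lemma, almost surely each group of $\mathcal F_k$ contains at least $\frac12p_0\delta_k^{-2\eta}$ members of $\A$, for all large $k$.

We must show that $F$ nearly preserves the relative sizes of these faces. For $\Delta\in\mathcal F_k$, let $O_\Delta=\{s_\Delta<|z-z_\Delta|<\rho_k\}$ and
\[ I_\Delta=\sum_{\Delta'\in\A}x_{\Delta'},\qquad x_{\Delta'}=\int_{\Delta'\cap O_\Delta}|z-z_\Delta|^{-2}. \]
The $x_{\Delta'}$ are bounded by Lemma \ref{koebe}(4). For large $k$, their sum over all faces is at most $7\log(1/\delta_k)$. With $\beta=2K_0/\eps$ we get
\[ \E\,e^{\beta I_\Delta}\leq\prod_{\Delta'}\big(1+p_*(e^{\beta x_{\Delta'}}-1)\big)\leq\delta_k^{-Cp_*}, \]
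where $C$ is absolute. Choose $p_*\leq1/C$. Markov's inequality then shows that
\begin{equation}\label{good}
K_0I_\Delta\leq\eps\log(1/\delta_k)
\end{equation}
fails with probability at most $\delta_k$. Since $\sum\delta_k^{1-2\eta}<\infty$, almost surely \eqref{good} holds for all $\Delta\in\mathcal F_k$ and all large $k$.

Normalize the modulus of a round annulus as the logarithm of the ratio of its radii. The distortion inequality for ring domains \cite[Section V.6]{LV} gives
\[ |\operatorname{mod}F(O_\Delta)-\operatorname{mod}O_\Delta|\leq\frac1{2\pi}\int_{O_\Delta}\frac{K_F(z)-1}{|z-z_\Delta|^2}\leq\frac{K_0I_\Delta}{2\pi}, \]
where $K_F$ is the pointwise dilatation. Put $\rho_k'=|F(\rho_k)|$. For $\Delta\in\A\cap\mathcal F_k$, \eqref{qs} and Koebe's theorem give $\operatorname{mod}F(O_\Delta)=\log(\rho_k'/r_\Delta)+O(1)$. By \eqref{good}, Definition \ref{chaindef}(3) holds with $\rho_k'$ for large $k$.

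Now choose $\Cl_k\subset\A\cap\mathcal F_k$ inductively, starting from a large index. Discard the faces used in earlier clusters, and those whose centre is within $\frac18\delta_k^{3\eta}\rho_k$ of the centre of a face of $\Cl_{k-1}$. By Lemma \ref{levels}(2) and (3), this discards $O(N_k)$ faces. So we can still pick $N_k$ from each group. By \eqref{qs}, the sites satisfy Definition \ref{chaindef}(1) and (2) with $\rho_k'$. They also satisfy (4), because $3\eta K_0=1/10<1/5$.
\end{proof}

\section{Plugs in the UIPT}\label{uipt}

It remains to prove Theorem \ref{uiptthm}. We use the following facts from \cite{AS} and \cite[Sections 1--3]{An}. The number of rooted triangulations of an $(m+2)$-gon with $j$ interior vertices is
\[ \varphi_{j,m}=\frac{2^{j+1}(2m+1)!\,(2m+3j)!}{m!^2\,j!\,(2m+2j+2)!}\sim C_m\alpha^jj^{-5/2},\qquad\alpha=\frac{27}2, \]
and
\[ Z_m:=\sum_j\varphi_{j,m}\alpha^{-j}=\frac{(2m)!}{m!\,(m+2)!}\Big(\frac94\Big)^{m+1}. \]
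A \emph{free} triangulation of the polygon is one chosen with weight $\alpha^{-j}/Z_m$.

The UIPT can be revealed by \emph{peeling}. At each step one chooses a boundary edge of the explored disc and reveals the face behind it. Any finite region that this face cuts off is filled with a free triangulation. If the boundary has $m+2$ edges, the change $\xi$ in its length satisfies
\begin{equation}\label{peel}
-m\leq\xi\leq1,\qquad\PP(\xi=-j)\leq Cj^{-5/2},\qquad\E\,\xi\leq C(m+1)^{-1/2}.
\end{equation}
If $m\geq1$, a given endpoint of the chosen edge leaves the boundary with probability at least $c$. If $m=0$, then $\xi=1$.

Let $H_r$ be the union of the faces meeting $B_{r-1}$ and the finite components of their complement. Let $|H_r|$ be its number of vertices.

\begin{lem}\label{moment}
We have $\E|H_r|^{5/4}\leq Cr^C$.
\end{lem}

\begin{proof}
Always peel an edge at a boundary vertex closest to $o$. Let $m_i+2$ be the boundary length after $i$ steps, and let $n_r$ be the number of steps needed to reveal $H_r$. For $q\geq2$, \eqref{peel} and Taylor's formula give
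\[ \E\big[(m_{i+1}+1)^q-(m_i+1)^q\,\big|\,m_i\big]\leq C_q(m_i+1)^{q-3/2}. \]
By Jensen's inequality and induction, $\E(m_i+1)^q\leq C_q(i+1)^{2q/3}$. So $\PP(\max_{i\leq j}m_i>j^{3/4})$ decays faster than any power of $j$.

In any two consecutive steps, a closest vertex leaves the boundary with conditional probability at least $c$. Newly revealed vertices are never closest. So if $n_r>j$ and $\max_{i\leq j}m_i\leq j^{3/4}$, at most $r(j^{3/4}+2)$ such departures occur in the first $j$ steps. For $j\geq Cr^4$ this has probability at most $e^{-cj}$. Hence $\PP(n_r>j)\leq C_qj^{-q}$ for all $q$ and all $j\geq Cr^4$.

The formula for $\varphi_{j,m}$ gives $\varphi_{j,m}\leq\frac{(2m+1)!}{m!^2}(9/4)^m\varphi_{j,0}$. So a free triangulation of an $(m+2)$-gon has $j$ interior vertices with probability at most $C(m+1)^3(j+1)^{-5/2}$. The polygon filled at step $i$ has $m\leq i+1$. The number of vertices added at that step therefore has conditional $L^{5/4}$ norm at most $Ci^3$. By Minkowski's inequality,
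\[ \big(\E|H_r|^{5/4}\big)^{4/5}\leq3+\sum_{i\geq1}Ci^3\,\PP(n_r\geq i)^{4/5}\leq Cr^{16}.\qedhere \]
\end{proof}

\begin{lem}\label{uiptwide}
The UIPT is almost surely wide.
\end{lem}

For quadrangulations, a much sharper form of Definition \ref{wide}(3) is due to Le Gall and Leh\'ericy \cite{LL}.

\begin{proof}
The UIPT is parabolic by \cite{GR}. Gwynne and Miller \cite[Theorem 1.3]{GM} proved that the resistance from $o$ to the complement of $B_r$ is at most $C(\log r)^C$, with probability $1-O((\log r)^{-c})$. Apply the Borel--Cantelli lemma along $r_j=\lceil\exp(j^{2/c})\rceil$ and use monotonicity in $r$. This gives Definition \ref{wide}(2).

As a local limit of uniformly rooted finite maps, the UIPT satisfies the mass transport principle on directed edges \cite{BS}. Let $H_r(e)$ denote the set $H_r$ for the root $e$, and note that it has at most $6|H_r(e)|$ directed edges. For a property $\mathcal E$ of rooted triangulations, let each $e$ with property $\mathcal E$ send unit mass to every directed edge of $H_r(e)$. We obtain
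\begin{equation}\label{mtp}
\PP\big(\text{the root edge lies in $H_r(e)$ for some $e$ with $\mathcal E$}\big)\leq6\,\E\big[|H_r|;\mathcal E\big].
\end{equation}

The root degree has an exponential tail \cite[Lemma 4.2]{AS}. By \eqref{mtp}, H\"older's inequality and Lemma \ref{moment}, the ball $B_r$ contains a vertex of degree at least $\log^2r$ with probability at most $Cr^Ce^{-c\log^2r}$. This gives Definition \ref{wide}(1).

Finally, suppose that a cycle of length $\ell$ surrounds the root face and has more than $j$ vertices on or inside it. For $e$ on the cycle, $H_\ell(e)$ contains the cycle and its inside. By \eqref{mtp}, this event has probability at most
\[ 6\,\E\big[|H_\ell|;|H_\ell|>j\big]\leq C\ell^Cj^{-1/4}. \]
Take $j=\ell^{C'}$ and sum over $\ell\geq2$. The sum tends to $0$ as $C'\to\infty$, which gives Definition \ref{wide}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{uiptthm}]
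By a plug \emph{in} a triangulation we mean a subdisc that is isomorphic to the plug and does not contain the root face. We first show that distinct plugs $O,O'$ have no common face.

Suppose they have one. They have the same number of faces, so neither contains the other. Hence some interior edge of $O$ lies on $\partial O'$. This edge has an endpoint $x$ interior to $O$; write $\partial O'=xyy'$. The edge $yy'$ is not in $O$, since otherwise $O'\subset O$. So $y,y'\in\partial O$, and $xy,xy'$ are consecutive edges at the vertex $x$ of degree $6$. Then $O'$ has one or five faces at $x$, whereas a plug has three at each boundary vertex. This is a contradiction.

Mark each plug in the UIPT independently with a small probability $q\leq1/2$, and replace every marked plug by a single face. Call the result $\T$. Let $\A$ be the set of new faces, and let $t$ record the positions of the plugs removed. Then the UIPT is $\T_t$.

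We check that $\T$ is wide. The surfaces $X(\T)$ and $X(\T_t)$ are quasiconformally equivalent, so $\T$ is parabolic. The graph $\T$ is isometrically embedded in $\T_t$, so it inherits conditions (1) and (3) from Lemma \ref{uiptwide}. A function on $\T$ extends to $\T_t$ by giving the interior of each plug the value at one of its corners. This multiplies the Dirichlet energy by at most a constant, so condition (2) is inherited too.

Number the non-root faces $\Delta_1,\Delta_2,\dots$ of $\T$ by a breadth-first search. Fix $i$ and $x\in\Omega$. Inserting a marked plug in position $x$ into $\Delta_i$ is a bijection from the event $\{\Delta_i\notin\A\}$ onto the event $\{\Delta_i\in\A,\ t_{\Delta_i}=x\}$. It preserves $\T$ and the state of every other face. By the first step it creates no other plug, and it destroys at most one, which is unmarked.

Let $D$ be a rooted triangulated disc with $j$ vertices and $m+2$ boundary edges. The UIPT contains $D$ at its root with probability
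\[ \lim_{l\to\infty}\frac{\varphi_{l-j,m}}{\varphi_{l-3,1}}=\frac{C_m}{C_1}\,\alpha^{3-j}. \]
A plug adds $3L+1$ vertices. Applying this formula to large discs containing the modification, we see that the bijection multiplies probabilities by $q\alpha^{-3L-1}$, or by $q\alpha^{-3L-1}/(1-q)$ if a plug is destroyed.

This factor does not depend on $x$. So, given $(\T,\A)$, the positions are independent and uniform. Given $\T$ and the states of all other faces, the odds that $\Delta_i\in\A$ lie between $3q\alpha^{-3L-1}$ and $6q\alpha^{-3L-1}$. For small $q$ this is the hypothesis of Theorem \ref{chainthm}.
\end{proof}

\end{document}
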